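\documentclass[11pt]{amsart}

\usepackage[hidelinks]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\newtheorem*{clm*}{Claim}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\FF}{FF}
\DeclareMathOperator{\Coll}{Coll}
\DeclareMathOperator{\cof}{cof}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\CC}{\mathsf{CC}_{\mathbb R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
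\newcommand{\bbR}{\mathbb{R}}
\newcommand{\forces}{\Vdash}
\newcommand{\restr}{\!\upharpoonright\!}
\newcommand{\set}[2]{\{#1 \mid #2\}}
\newcommand{\seq}[2]{\langle #1 \mid #2\rangle}

\begin{document}

\title{Maximal independent families and Vitali sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in $\ZF$ with countable choice for reals, a maximal independent family yields a Vitali set, and in fact a transversal for every action of a countable group on a Polish space. Relative to an inaccessible cardinal, we prove that $\ZF+\DC$ is consistent with the existence of a maximal independent family and of no mad family, and that neither a nonprincipal ultrafilter nor a Hamel basis yields a maximal independent family. The parity coding behind the first result also shows in $\ZFC$ that $\mathfrak i$ bounds the Borel chromatic number of every countable Borel equivalence relation. Hence $\mathfrak u=\cof(\mathcal N)<\mathfrak i$ holds in the $E_0$-model.
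\end{abstract}

\maketitle

\section{Introduction}

\emph{Independent families} are subsets $\calA$ of $\calP(\omega)$ such that for any two disjoint finite subfamilies, infinitely many natural numbers belong to all sets of the first and to no set of the second. \emph{Maximal independent families} are those which cannot be enlarged, and $\mathfrak i$ denotes their least cardinality. Like nonprincipal ultrafilters, Hamel bases, Vitali sets and infinite maximal almost disjoint (\emph{mad}) families, they are obtained from the Axiom of Choice. Miller \cite{Miller} proved that they are never analytic and that there is a co-analytic one in $L$. Brendle, Fischer and Khomskii \cite{BFK} continued this line of work, showing for example that the Cohen model has no projective maximal independent family. In the other direction, it follows from work of Schilhan \cite{Schilhan} that maximal independent families can exist without a well-order of the reals.

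Recently He, Luo and Zhang \cite{HLZ} proved in $\ZF+\CC$, where $\CC$ is countable choice for sets of reals, that there is no maximal independent family if all sets are Lebesgue measurable, or have the Baire property, or have the Ramsey property. By separate arguments they showed that the Ramsey property excludes mad families and, given dependent choice for reals, Vitali sets. Thus maximal independent families and Vitali sets are ruled out by the same three regularity properties. We will see that the former actually produce the latter.

Mad families behave differently. By a theorem of Horowitz and Shelah \cite{HS} they can exist while all sets of reals are measurable, and hence while there is no maximal independent family. For the opposite direction, He, Luo and Zhang note that none of the classical regularity properties removes mad families and spares maximal independent ones, and they raise the problem of such a separation \cite[Section 7]{HLZ}. We provide a model of $\ZF+\DC$ in which it occurs.

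In Section 2 we extract from a maximal independent family countably many filters on $2^{<\omega}$, each consisting of somewhere dense sets, which together measure every set. In Section 3 we code the points of a group action by subsets of $2^{<\omega}$, so that each of these filters measures the codes of only finitely many points in any orbit. This gives our first main result: in $\ZF+\CC$, a maximal independent family yields a transversal for every action of a countable group on a Polish space (see Theorem~\ref{THM_Transversal}). Section 4 contains our second main result, a model of $\ZF+\DC$ with a maximal independent family and no mad family (see Theorem~\ref{THM_No_Mad}). There we also show that neither an ultrafilter nor a Hamel basis yields a maximal independent family (see Theorem~\ref{THM_No_Mif}). The method of that section is due to Larson and Zapletal \cite{LZ}, and its models use an inaccessible cardinal.

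The coding has consequences in $\ZFC$ as well. The standard lower bounds for $\mathfrak i$ are $\mathfrak r$ and, by a theorem of Balcar, Hern\'andez-Hern\'andez and Hru\v s\'ak \cite{BHH}, $\cof(\mathcal M)$. In Section 5 we add the Borel chromatic number of any countable Borel equivalence relation, which is consistently larger than both. The final section collects some open questions.

\section{Independent families and dense filters}

In this section and the next we work in $\ZF$. For $A\subseteq\omega$ put $A^1=A$ and $A^0=\omega\setminus A$.

\begin{defi}
Let $\calA\subseteq\calP(\omega)$. We write $\FF(\calA)$ for the set of finite partial functions from $\calA$ to $2$. The \emph{cell} of $h\in\FF(\calA)$ is
\[
 \calA^h=\bigcap_{A\in\dom(h)}A^{h(A)},
\]
where $\calA^\emptyset=\omega$. We say that $h$ \emph{decides} $X\subseteq\omega$ iff $\calA^h\subseteq^* X$ or $\calA^h\subseteq^*\omega\setminus X$.
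\end{defi}

Thus $\calA$ is independent iff all of its cells are infinite, and an independent family is maximal iff every subset of $\omega$ is decided by some $h\in\FF(\calA)$. A maximal independent family is infinite, so under $\CC$ it has a countably infinite subset.

Fix an enumeration $\seq{c_k}{k<\omega}$ of the continuous functions from $\calP(\omega)$ to $2$. Every finite partial function from $\calP(\omega)$ to $2$ extends to some $c_k$. This is the familiar reason for the separability of $2^{\mathfrak c}$, and it will spare us from choosing cells.

\begin{defi}
For an independent family $\calA$ and $k<\omega$, let $\calF_k(\calA)$ be the set of all $X\subseteq\omega$ such that $\calA^h\subseteq^* X$ for some $h\in\FF(\calA)$ with $h\subseteq c_k$.
\end{defi}

\begin{rem}\label{REM_Filters}
Any two restrictions of $c_k$ are compatible, so $\calF_k(\calA)$ is a filter of infinite sets. If $\calA$ is maximal, then for every $X\subseteq\omega$ there is $k$ such that $X$ or its complement belongs to $\calF_k(\calA)$.
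\end{rem}

A single nonprincipal ultrafilter has the same covering property. What distinguishes independent families is that each cell mentions only finitely many members and is split by all the others. We record this as follows.

\begin{defi}
Let $s\in2^{<\omega}$. A set $Y\subseteq2^{<\omega}$ is \emph{dense above $s$} iff every $t\supseteq s$ has an extension in $Y$. A filter on $2^{<\omega}$ is \emph{dense above $s$} iff all of its elements are.
\end{defi}

Suppose that $\calA$ is independent and $\seq{A_i}{i<\omega}$ is a sequence of distinct members of $\calA$. Define $v:\omega\to2^{<\omega}$ by letting $v(n)$ be the sequence of length $n$ with
\[
 v(n)(i)=1\iff n\in A_i.
\]
We say that $s\in 2^{<\omega}$ \emph{covers} $h\in\FF(\calA)$ iff whenever $A_i\in\dom(h)$ we have $i<|s|$ and $s(i)=h(A_i)$.

\begin{lem}\label{LEM_Dense}
If $s$ covers $h$ and $\calA^h\subseteq^* v^{-1}[Y]$, then $Y$ is dense above $s$.
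\end{lem}

\begin{proof}
Let $t\supseteq s$. Then $h'=h\cup\set{(A_i,t(i))}{i<|t|}$ is a function, so $\calA^{h'}$ is infinite. Every large enough $n\in\calA^{h'}$ satisfies $t\subseteq v(n)\in Y$.
\end{proof}

\begin{lem}\label{LEM_Dense_Filters}
Suppose that some maximal independent family has a countably infinite subset. Then there is a sequence $\seq{(\calD_j,s_j)}{j<\omega}$ such that
\begin{enumerate}
 \item $\calD_j$ is a filter on $2^{<\omega}$ which is dense above $s_j$,
 \item for every $Y\subseteq2^{<\omega}$ there is $j$ such that $Y$ or its complement belongs to $\calD_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\calA$ be such a family and fix $\seq{A_i}{i<\omega}$ and $v$ as above. For $k,m<\omega$ put $s_{k,m}=\seq{c_k(A_i)}{i<m}$ and
\[
 H_{k,m}=\set{h\in\FF(\calA)}{h\subseteq c_k\text{ and }A_i\notin\dom(h)\text{ for all }i\geq m}.
\]
Let $\calD_{k,m}$ consist of all $Y\subseteq 2^{<\omega}$ such that $\calA^h\subseteq^* v^{-1}[Y]$ for some $h\in H_{k,m}$. This is a filter, as $H_{k,m}$ is closed under finite unions. Since $s_{k,m}$ covers every element of $H_{k,m}$, it is dense above $s_{k,m}$ by Lemma~\ref{LEM_Dense}. For (2), note that $v^{-1}[Y]$ is decided by some $h$, and that every $h$ lies in some $H_{k,m}$. It remains to enumerate the pairs $(k,m)$.
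\end{proof}

\section{Transversals and coding into parities}

A \emph{transversal} for an equivalence relation is a set meeting every class in exactly one point, and a \emph{partial transversal} is a set meeting every class in at most one point. For a group action these terms refer to the orbit equivalence relation. We first describe the coding for eventual equality, where it is given by a formula, and then treat arbitrary actions.

\subsection{Coding for eventual equality}

Let $E_0$ be the relation of eventual equality on $2^\omega$. For $u\in2^{<\omega}$ and $z\in2^\omega$ put
\begin{equation}\label{EQ_Parity}
 \varphi_u(z)=\sum_{i<|u|}u(i)z(i)\bmod 2.
\end{equation}
Suppose that $z\mathrel{E_0}z'$ and that $z(i)\neq z'(i)$ for some $i\geq|s|$. Take $t\supseteq s$ so long that $z$ and $z'$ agree from $|t|$ on. By changing $t(i)$ if necessary we arrange that $\varphi_t(z)\neq\varphi_t(z')$, and then $\varphi_u(z)\neq\varphi_u(z')$ for all $u\supseteq t$. So the set of $u$ at which the two parities agree is not dense above $s$. Consequently, along a filter which is dense above $s$, the function $u\mapsto\varphi_u(z)$ can converge to a given value for at most $2^{|s|}$ points $z$ of each $E_0$-class.

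\subsection{Coding for every countable group action}

In general we cannot rely on a single increasing sequence of finite subrelations. Instead we use a tree of them, an idea familiar from the proof of generic hyperfiniteness (see \cite[Section 12]{KM}). Parities will only be changed on whole classes, so the relative parity of two points is frozen once their classes are merged.

\begin{lem}\label{LEM_Coding}
Let a countable group $\Gamma$ act by arbitrary bijections on a second countable Hausdorff space $Z$. There are functions $\varphi_s:Z\to2$ and equivalence relations $F_s$ on $Z$, for $s\in2^{<\omega}$, such that
\begin{enumerate}
 \item every $F_s$-class is a finite subset of an orbit,
 \item if $z$ and $z'$ lie in the same orbit and $\set{u}{\varphi_u(z)=\varphi_u(z')}$ is dense above $s$, then $z\mathrel{F_s}z'$.
\end{enumerate}
If $Z$ is Polish and the action is Borel, then all $\varphi_s$ and $F_s$ are Borel.
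\end{lem}

\begin{proof}
Fix a countable base of $Z$. A \emph{task} is either a basic open set $U$, or a pair $(\gamma,U)$ with $\gamma\in\Gamma$ and $U$ basic open. Let $\seq{\tau_i}{i<\omega}$ list every task infinitely often.

Let $F_\emptyset$ be equality and let $\varphi_\emptyset$ be constantly $0$. Suppose that $F_s$ and $\varphi_s$ are defined and $|s|=i$. Put $F_{s^\frown0}=F_s$ and $\varphi_{s^\frown0}=\varphi_s$. At $s^\frown1$ we carry out the task $\tau_i$:
\begin{itemize}
 \item If $\tau_i=U$, put $F_{s^\frown1}=F_s$. Let $\varphi_{s^\frown1}$ be $1-\varphi_s$ on those $F_s$-classes which meet $U$, and $\varphi_s$ on all others.
 \item If $\tau_i=(\gamma,U)$, put $\varphi_{s^\frown1}=\varphi_s$. Join two distinct $F_s$-classes by an edge iff there is $x\in U$ such that one of them contains $x$ and the other contains $\gamma x$. Obtain $F_{s^\frown1}$ by merging any two classes which form a connected component of size two in this graph, leaving all other classes as they are.
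\end{itemize}
Item (1) follows by induction. So does the claim about Borel actions, since every quantifier in the construction ranges over an orbit and may be replaced by one over $\Gamma$. The relations $F_s$ increase with $s$, and hence we have:
\begin{equation}\label{EQ_Frozen}
 \text{if }z\mathrel{F_t}z'\text{ and }\varphi_t(z)\neq\varphi_t(z'),\text{ then }\varphi_u(z)\neq\varphi_u(z')\text{ for all }u\supseteq t.
\end{equation}

To prove (2), suppose that $z'=\gamma z$ and that the $F_s$-classes $C$ of $z$ and $C'$ of $z'$ are distinct. As they are finite, there is a basic open $U$ with
\[
 U\cap\bigl(C\cup C'\cup\gamma^{-1}[C\cup C']\bigr)=\{z\}.
\]
Pick $|s|\leq i<j$ with $\tau_i=U$ and $\tau_j=(\gamma,U)$. Define $t\supseteq s$ of length $j+1$ as follows. Let $t(j)=1$, let $t(i)=1$ iff $\varphi_s(z)=\varphi_s(z')$, and let all other new entries be $0$. Since $U$ meets $C$ and misses $C'$, we get $\varphi_t(z)\neq\varphi_t(z')$.

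Moreover $F_{t\restr j}=F_s$. In the graph formed at step $j$, an edge at $C$ or at $C'$ comes from some $x\in U$ such that $x$ or $\gamma x$ lies in $C\cup C'$. The only such point is $x=z$. Thus $\{C,C'\}$ is a connected component, and $z\mathrel{F_t}z'$. By \eqref{EQ_Frozen}, no extension $u$ of $t$ satisfies $\varphi_u(z)=\varphi_u(z')$.
\end{proof}

\begin{thm}\label{THM_Transversal}
Assume $\ZF$, and suppose that some maximal independent family has a countably infinite subset. Then every action of a countable group on a second countable Hausdorff space has a transversal.
\end{thm}

\begin{proof}
Let $Z$ be the space. Take $\calD_j$ and $s_j$ from Lemma~\ref{LEM_Dense_Filters}, and $\varphi_s$ and $F_s$ from Lemma~\ref{LEM_Coding}. For $z\in Z$ let $\rho(z)$ be the least number $2j+\varepsilon$, with $j<\omega$ and $\varepsilon<2$, such that
\[
 \set{u\in2^{<\omega}}{\varphi_u(z)=\varepsilon}\in\calD_j.
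\]
It exists by Lemma~\ref{LEM_Dense_Filters}(2). Suppose that $z$ and $z'$ lie in the same orbit and $\rho(z)=\rho(z')=2j+\varepsilon$. Then $\set{u}{\varphi_u(z)=\varphi_u(z')}$ belongs to $\calD_j$, so it is dense above $s_j$, and therefore $z\mathrel{F_{s_j}}z'$. It follows that in each orbit the points at which $\rho$ is minimal form a nonempty finite set.

Finally, an enumerated base $\seq{U_n}{n<\omega}$ gives an injection $z\mapsto\set{n}{z\in U_n}$ of $Z$ into $\calP(\omega)$, and with it a lexicographic linear order on $Z$. The least elements of the finite sets above form a transversal.
\end{proof}

\begin{cor}\label{COR_Vitali}
Assume $\ZF+\CC$. If there is a maximal independent family, then there is a Vitali set, $E_0$ has a transversal, and the Banach--Tarski paradox holds.
\end{cor}

\begin{proof}
Apply Theorem~\ref{THM_Transversal} to the action of $\bbQ$ on $\bbR$, to the action of the group of finite changes on $2^\omega$, and to the action of a free group of rotations of rank two on the sphere. A transversal for the last action is the only use of choice in the standard proof of the paradox (see \cite{TW}).
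\end{proof}

\begin{rem}
By the Feldman--Moore theorem \cite{FM}, every countable Borel equivalence relation on a Polish space is induced by a Borel action of a countable group. So in $\ZF+\DC$ a maximal independent family yields a transversal for each of them.
\end{rem}

\section{Mad families, ultrafilters and Hamel bases}

We now compare maximal independent families with three other products of the Axiom of Choice. Our arguments are instances of the method of balanced forcing from \cite{LZ}. In the two cases at hand no virtual conditions are needed, so we give the proofs directly.

\subsection{Forcing over the Solovay model}

Let $\kappa$ be inaccessible in $L$, let $G$ be $\Coll(\omega,{<}\kappa)$-generic over $L$ and let $W=L(\bbR)^{L[G]}$. Then $W\models\ZF+\DC$. A \emph{small model} is a generic extension of $L$, contained in $L[G]$, by a poset of size less than $\kappa$. We use the following standard facts \cite{Solovay}, in which $M$ is a small model.
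\begin{itemize}
 \item[(S1)] For every real $x\in L[G]$, the model $L[x]$ is small and satisfies $\CH$.
 \item[(S2)] The reals of $M$ are countable in $W$. If $R\in M$ is a poset of size less than $\kappa$, then every condition of $R$ lies in an $M$-generic filter $g\in L[G]$, and $M[g]$ is small.
 \item[(S3)] $L[G]$ is a $\Coll(\omega,{<}\kappa)$-extension of $M$. In particular each of its reals lies in a $\Coll(\omega,{<}\lambda)$-extension of $M$ for some $\lambda<\kappa$.
 \item[(S4)] A statement with parameters in $M$ holds in $L[G]$ iff $M$ satisfies that $\Coll(\omega,{<}\kappa)$ forces it.
\end{itemize}

In $W$, let $\bbP_{\mathrm I}$ be the poset of countable independent families, and let $\bbP_{\mathrm H}$ be the poset of countable subsets of $\bbR$ which are linearly independent over $\bbQ$. Both are ordered by reverse inclusion. They are $\sigma$-closed, so they preserve $\DC$ and add no reals. The union of a $\bbP_{\mathrm I}$-generic filter is a maximal independent family, because every $X\subseteq\omega$ is either decided by a cell of a given condition or can be added to it. Likewise $\bbP_{\mathrm H}$ adds a Hamel basis.

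Every name $\tau\in W$ is definable in $L[G]$ from ordinals and a real. By (S4), statements of the form ``$q\forces\psi(\check x,\tau)$ over $W$'' are therefore expressible, by one and the same formula, in all small models containing that real, $q$ and $x$. We use this without further comment. Finally, recall that if $g_0$ and $g_1$ are mutually generic over $M$, then $M[g_0]\cap M[g_1]=M$.

\subsection{A maximal independent family without mad families}

The following strengthening of maximality appears in \cite{Shelah} and is studied in \cite{FMo}.

\begin{defi}
An independent family $\calA$ is \emph{densely maximal} iff for every $X\subseteq\omega$, every $h\in\FF(\calA)$ has an extension which decides $X$.
\end{defi}

Call a set \emph{$\calA$-dense} iff it has infinite intersection with every cell of $\calA$. It is well known that densely maximal families exist under $\CH$. We recall the argument in the form we need.

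\begin{lem}\label{LEM_Densely_Maximal}
Assume $\ZFC+\CH$. Every countable independent family $p$ is contained in a densely maximal one.
\end{lem}

\begin{proof}
Let $\seq{X_\alpha}{\alpha<\omega_1}$ list every subset of $\omega$ cofinally often. We build a continuous increasing chain of countable independent families, starting from $\calA_0=p$. If $X_\alpha$ is $\calA_\alpha$-dense, obtain $\calA_{\alpha+1}$ by adding a subset of $X_\alpha$ which splits each of the countably many sets $X_\alpha\cap\calA_\alpha^h$. Otherwise add nothing. Let $\calA$ be the union of the chain. Then every $\calA$-dense set includes infinitely many members of $\calA$.

Let $X$ and $h$ be given, and suppose that $\calA^{h'}\cap X$ is infinite for all $h'\supseteq h$. Then $X\cup(\omega\setminus\calA^h)$ is $\calA$-dense, so it includes some $A\in\calA\setminus\dom(h)$. The cell of $h\cup\{(A,1)\}$ is a subset of $X$.
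\end{proof}

The next lemma says that densely maximal families are balanced conditions in the sense of \cite{LZ}.

\begin{lem}\label{LEM_Amalgamation}
Let $\calA$ be densely maximal in a small model $M$, and let $g_0\times g_1$ be generic over $M$ for a product $R_0\times R_1$. If $q_i\in M[g_i]$ is an independent family including $\calA$ for $i<2$, then $q_0\cup q_1$ is independent.
\end{lem}

\begin{proof}
Every element of $q_0\cap q_1$ lies in $M$, so $q_0\cap q_1=\calA$ by maximality. Hence a cell of $q_0\cup q_1$ has the form $\calA^h\cap B_0\cap B_1$, where $B_i$ is a cell of $q_i\setminus\calA$. Since $q_i$ is independent, $B_i$ is $\calA$-dense. Fix $R_i$-names $\dot B_i$ for these sets and conditions $r_i\in g_i$ forcing them to be $\calA$-dense.

Work in $M$ and let $(r_0',r_1')\leq(r_0,r_1)$. Let $D_i$ be the set of all $n$ such that some extension of $r_i'$ forces $n\in\dot B_i$. As $r_i'$ forces $\dot B_i\subseteq D_i$, both sets $D_i$ are $\calA$-dense. By dense maximality there is $h'\supseteq h$ with $\calA^{h'}\subseteq^* D_0$, and so $\calA^h\cap D_0\cap D_1$ is infinite. Thus there are arbitrarily large $n\in\calA^h$ which some extension of $(r_0',r_1')$ forces into $\dot B_0\cap\dot B_1$. By genericity, $\calA^h\cap B_0\cap B_1$ is infinite.
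\end{proof}

Given this lemma, the exclusion of mad families follows the argument of \cite[Chapter 14]{LZ}.

\begin{thm}\label{THM_No_Mad}
It is consistent relative to an inaccessible cardinal that $\ZF+\DC$ holds, there is a maximal independent family, and there is no mad family.
\end{thm}

\begin{proof}
We show that the $\bbP_{\mathrm I}$-extension of $W$ has no mad family. Suppose that $p$ forces $\tau$ to be one. By (S1), take a small model $M\models\CH$ which contains an enumeration of $p$ and the real used to define $\tau$. In $M$, extend $p$ to a densely maximal family $\calA$. By (S2), $\calA$ is a condition of $\bbP_{\mathrm I}$.

\begin{clm*}
For every real $x\in M$, the condition $\calA$ decides every statement $\psi(\check x,\tau)$.
\end{clm*}

\begin{proof}
Otherwise there are $q_0,q_1\leq\calA$ which decide it in opposite ways. By (S3), each $q_i$ lies in an extension of $M$ by a poset $R_i$ of size less than $\kappa$. So there are a name $\dot q_i$ and a condition $r_i\in R_i$ forcing over $M$ that $\dot q_i$ is an independent family which includes $\calA$ and decides the statement as $q_i$ does. Use (S2) to find a generic filter for $R_0\times R_1$ over $M$ containing $(r_0,r_1)$. The resulting values of $\dot q_0$ and $\dot q_1$ force opposite statements, yet they are compatible by Lemma~\ref{LEM_Amalgamation}.
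\end{proof}

Let $J$ be the set of all $x\in\calP(\omega)\cap M$ such that $\calA$ forces $x$ to be almost covered by finitely many members of $\tau$. Then $J\in M$ by (S4). Since $\tau$ is forced to be infinite and almost disjoint, $J$ is a proper ideal in $M$, and it contains the finite sets. In $M$, choose an ultrafilter $\calU$ disjoint from $J$. Let $\mathbb M_\calU$ be Mathias forcing relative to $\calU$, and let $\dot X$ name its generic set, which is infinite and almost contained in every element of $\calU$.

Let $X\in W$ be generic for $\mathbb M_\calU$ over $M$. As $\tau$ is forced to be maximal and $\bbP_{\mathrm I}$ adds no reals, there are $q\leq\calA$ and $a\subseteq\omega$ such that $a\cap X$ is infinite and $q\forces\check a\in\tau$. Apply (S3) to $M[X]$. We obtain in $M$ a poset $R=\mathbb M_\calU\times\Coll(\omega,{<}\lambda)$ with $\lambda<\kappa$, names $\dot q$ and $\dot a$, and a condition $r\in R$ forcing that $\dot q$, $\dot a$ and $\dot X$ have these properties.

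For $r'\leq r$ let $D_{r'}\in M$ be the set of all $n$ such that some extension of $r'$ forces $n\in\dot a$. Then $r'$ forces that $\dot X\cap D_{r'}$ is infinite, so $D_{r'}\in\calU$. Any two of these sets therefore have infinite intersection. Now let $g_0\times g_1\in L[G]$ be generic for $R\times R$ over $M$ with $r\in g_0\cap g_1$, and let $q_i$, $a_i$ and $X_i$ be the values of our names under $g_i$. By genericity, $a_0\cap a_1$ is infinite.

By Lemma~\ref{LEM_Amalgamation}, $q_0\cup q_1$ is a condition. It forces both $a_0$ and $a_1$ into $\tau$, so $a_0=a_1$, and this set lies in $M$. By the Claim, $\calA\forces\check a_0\in\tau$. Hence $a_0\in J$ and $\omega\setminus a_0\in\calU$. But then $a_0\cap X_0$ is finite, contrary to the choice of $r$.
\end{proof}

\subsection{Ultrafilters and Hamel bases without maximal independent families}

For ultrafilters we only need to combine Corollary~\ref{COR_Vitali} with a known theorem. For Hamel bases this cannot work, since a Hamel basis yields a Vitali set. There we use Remark~\ref{REM_Filters}, together with the strong amalgamation property of $\bbP_{\mathrm H}$ which is called placidity in \cite{LZ}.

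\begin{thm}\label{THM_No_Mif}
Relative to an inaccessible cardinal, each of the following is consistent with $\ZF+\DC$ and the nonexistence of maximal independent families:
\begin{enumerate}
 \item there is a nonprincipal ultrafilter on $\omega$,
 \item there is a Hamel basis, and hence a Vitali set.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The extension of $W$ by $\calP(\omega)/\mathrm{fin}$ satisfies $\DC$, contains a nonprincipal ultrafilter and has no transversal for $E_0$. This is due to Di Prisco and Todorcevic \cite{DT}; see also \cite[Chapter 9]{LZ}. Now apply Corollary~\ref{COR_Vitali}.

(2) Suppose that $p\in\bbP_{\mathrm H}$ forces $\tau$ to be a maximal independent family. Take a small model $M$ containing $p$ and the real used to define $\tau$. In $M$, extend $p$ to a Hamel basis $B$. Then $B\in\bbP_{\mathrm H}$.

Let $X\subseteq\omega$ be a Cohen real over $M$ in $W$. By Remark~\ref{REM_Filters} there are $q\leq B$, $k<\omega$ and $\varepsilon<2$ with $q\forces X^\varepsilon\in\calF_k(\tau)$. The complement of $X$ is also Cohen over $M$, so we may assume $\varepsilon=1$. By (S3) there are a poset $R=\Coll(\omega,{<}\lambda)$ with $\lambda<\kappa$, a name $\dot q$ and a condition $(s,r)\in2^{<\omega}\times R$ which forces over $M$ that $\dot q$ is a linearly independent set including $B$, and that $\dot q$ forces the Cohen real into $\calF_k(\tau)$.

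Let $T$ be the poset of pairs $(t_0,t_1)$ of extensions of $s$ of equal length such that there is no $n\geq|s|$ with $t_0(n)=t_1(n)=1$, ordered by extension. In $L[G]$, take $(X_0,X_1,g_0,g_1)$ generic for $T\times R\times R$ over $M$ with $r\in g_0\cap g_1$. Then $X_0\cap X_1$ is finite. Either coordinate of a condition in $T$ can be extended at will if the other is padded with zeros. So each pair $(X_i,g_i)$ is generic for $2^{<\omega}\times R$ below $(s,r)$. Let $M_i=M[X_i,g_i]$ and let $q_i\in M_i$ be the corresponding value of $\dot q$.

\begin{clm*}
Every real in $M_0\cap M_1$ belongs to $M$.
\end{clm*}

\begin{proof}
Let $\dot y_i$ be a $2^{<\omega}\times R$-name for an element of $2^\omega$, to be evaluated in $M_i$, and suppose that $(t_0,t_1,r_0,r_1)$ forces the two values to be equal. It suffices to show that $(t_0,r_0)$ decides $\dot y_0(n)$ for every $n$. If not, take extensions $(t',r')$ and $(t'',r'')$ which decide some $\dot y_0(n)$ differently, with $|t'|=|t''|$. Pad $t_1$ with zeros to this length, and then extend the resulting pair with $r_1$ to a condition $(t^*,r^*)$ deciding $\dot y_1(n)$. After padding $t'$ and $t''$ with zeros to length $|t^*|$, both $(t',t^*,r',r^*)$ and $(t'',t^*,r'',r^*)$ are conditions below $(t_0,t_1,r_0,r_1)$. One of them forces $\dot y_0(n)\neq\dot y_1(n)$, a contradiction.
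\end{proof}

It follows that $q_0\cup q_1$ is linearly independent. Indeed, a vanishing linear combination of its elements can be written as an equality between a combination of elements of $q_0\setminus q_1$ and a combination of elements of $q_1$. The common value lies in $M_0\cap M_1$, hence in $M$, hence in the span of $B$. Since $q_0$ is independent and $B\subseteq q_0\cap q_1$, the value is $0$, and all coefficients vanish. So $q_0\cup q_1$ is a condition. It forces the finite set $X_0\cap X_1$ into $\calF_k(\tau)$, contradicting Remark~\ref{REM_Filters}.
\end{proof}

In particular, the implication from maximal independent families to Vitali sets cannot be reversed. Taking \cite{HS} into account, neither of the statements ``there is a mad family'' and ``there is a maximal independent family'' implies the other over $\ZF+\DC$.

\section{Further applications}

We now work in $\ZFC$. For a countable Borel equivalence relation $E$ on a Polish space, the \emph{Borel chromatic number} $\chi_B(E)$ is the least number of Borel partial transversals needed to cover the space. See \cite{GG} for a study of $\chi_B(E_0)$ as a cardinal characteristic.

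\begin{thm}\label{THM_Cardinal}
$\chi_B(E)\leq\mathfrak i$ for every countable Borel equivalence relation $E$ on a Polish space $Z$.
\end{thm}

\begin{proof}
By \cite{FM}, $E$ is induced by a Borel action of a countable group. Take Borel $\varphi_s$ and $F_s$ as in Lemma~\ref{LEM_Coding}. Let $\calA$ be a maximal independent family of size $\mathfrak i$, and define $v$ as in Section 2. For $h\in\FF(\calA)$ and $\varepsilon<2$ put
\[
 Z_{h,\varepsilon}=\set{z\in Z}{\varphi_{v(n)}(z)=\varepsilon\text{ for all but finitely many }n\in\calA^h}.
\]
These sets are Borel. They cover $Z$, because for each $z$ some $h$ decides $\set{n}{\varphi_{v(n)}(z)=1}$. If $s$ covers $h$, then by Lemmas~\ref{LEM_Dense} and~\ref{LEM_Coding} any two $E$-related points of $Z_{h,\varepsilon}$ are $F_s$-related. So $Z_{h,\varepsilon}$ meets every $E$-class in a finite set. Sorting its points by their position in these finite sets under a Borel linear order, we split it into countably many Borel partial transversals.
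\end{proof}

Recall that \emph{$E_0$-forcing} consists of the Borel subsets of $2^\omega$ which are not covered by countably many Borel partial transversals for $E_0$, ordered by inclusion. It is proper and has the Sacks property and continuous reading of names. Moreover, the ranges of continuous embeddings of $E_0$ into itself form a dense set of conditions (see \cite[Section 4.7]{Zapletal}).

\begin{rem}\label{REM_P_Points}
It is also known that $E_0$-forcing preserves P-points. We include the argument for convenience. Let $\calU$ be a P-point. By the facts above, it suffices to consider the condition $2^\omega$, identified with $\calP(\omega)$, and a name given by a continuous $f:\calP(\omega)\to\calP(\omega)$. By Hindman's theorem there is a block sequence $\seq{b_i}{i<\omega}$ of nonempty finite sets such that, possibly after complementing the values of $f$, we have $f(a)\in\calU$ for every $a$ in the set $S$ of nonempty finite unions of blocks. Let $Y\in\calU$ be almost contained in all these sets. Choose $n_0<n_1<\cdots$ with $b_0\subseteq n_0$ such that for every $j$
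\begin{itemize}
 \item the interval $I_j=[n_j,n_{j+1})$ includes some block $d_j$,
 \item $Y\setminus n_{j+1}\subseteq f(a)$ for all $a\in S$ with $a\subseteq n_j$,
 \item $f(x)\cap n_j$ depends only on $x\cap n_{j+1}$.
\end{itemize}
For some $l<4$, the set $Y'=Y\cap\bigcup\set{I_j}{j\geq1,\ j\equiv l\bmod 4}$ is in $\calU$. The unions of $b_0$ with arbitrary families of blocks $d_j$, $j\equiv l+2\bmod 4$, form a condition. If $x$ is such a union and $1\leq j\equiv l\bmod 4$, then $x\cap n_{j+2}$ is an element of $S$ included in $n_{j-1}$, so $Y\cap I_j\subseteq f(x)$. Hence this condition forces the name to include $Y'$.
\end{rem}

Sacks forcing and several of its relatives preserve suitably chosen maximal independent families (see \cite{Shelah,FMo,Switzer}). The next corollary shows that the Sacks property and preservation of P-points do not suffice for this.

\begin{cor}
$E_0$-forcing destroys the maximality of every ground model independent family. After its countable support iteration of length $\omega_2$ over a model of $\CH$ we have
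\[
 \mathfrak u=\cof(\mathcal N)=\aleph_1<\mathfrak i=\mathfrak c=\aleph_2.
\]
\end{cor}

\begin{proof}
Let $\calA$ be a maximal independent family of the ground model. Define the sets $Z_{h,\varepsilon}$ as in the proof of Theorem~\ref{THM_Cardinal}, using the functions \eqref{EQ_Parity}. Each of them meets every $E_0$-class in a finite set, so the generic real $z$ belongs to none of them. This says that no $h\in\FF(\calA)$ decides $\set{n}{\varphi_{v(n)}(z)=1}$.

Countable support iterations of proper posets retain the Sacks property and the preservation of P-points \cite[Chapter 6]{BJ}. With Remark~\ref{REM_P_Points}, this gives $\mathfrak u=\cof(\mathcal N)=\aleph_1$ in the final model, where $\mathfrak c=\aleph_2$. Any $\aleph_1$ Borel partial transversals are coded at an intermediate stage, and the next generic real avoids all of them. Thus $\chi_B(E_0)=\aleph_2$, and $\mathfrak i=\aleph_2$ by Theorem~\ref{THM_Cardinal}.
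\end{proof}

\section{Questions}

Both Hamel bases and maximal independent families yield Vitali sets, and Theorem~\ref{THM_No_Mif} rules out one implication between them. We do not know about the other.

\begin{question}
Does $\ZF+\DC$ prove that if there is a maximal independent family, then there is a Hamel basis?
\end{question}

Countable choice enters Corollary~\ref{COR_Vitali} only to provide the sequence $\seq{A_i}{i<\omega}$.

\begin{question}
Does $\ZF$ prove that every maximal independent family has a countably infinite subset? If not, does a Dedekind-finite one still yield a Vitali set?
\end{question}

Finally, all models of Section 4 are built over the Solovay model.

\begin{question}
Can Theorems~\ref{THM_No_Mad} and~\ref{THM_No_Mif} be obtained without an inaccessible cardinal?
\end{question}

\end{document}
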